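# Doubly-periodic Yang–Mills fields at infinity, without self-duality or assumed curvature decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biquard and Jardim described the asymptotics of anti-self-dual connections on $T^2\times\mathbb C$ with quadratic curvature decay. Mochizuki extended this to anti-self-dual connections of finite energy. We remove anti-self-duality. Every finite-energy $U(n)$ Yang–Mills connection on the end of $T^d\times\mathbb C$ converges to a unique flat connection at the rate $|w|^{-1/n+\epsilon}$, and the exponent $1/n$ is optimal. We also find the sharp pointwise decay conditions that force finite energy, and prove an energy gap on $T^d\times\mathbb C$.

## 1. Introduction

Let $T=\mathbb R^d/\Lambda$ be a flat torus with $d\ge2$. Put $\Omega=\{w\in\mathbb C:|w|>R_0\}$ and $r=|w|$. All connections are smooth and unitary, on a Hermitian bundle of rank $n$. We write $A_w$ for the restriction of $A$ to $T\times\{w\}$, and $|F|^2=\sum_{\alpha<\beta}\operatorname{tr}F_{\alpha\beta}F_{\alpha\beta}^*$. The connection is *Yang–Mills* if $d_A^*F=0$. For $d=2$, anti-self-dual connections (*instantons*) are a special case.

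### Previous results

Let $d=2$.

* Biquard and Jardim [BJ, Theorem 0.1] proved that an $SU(2)$ instanton with $|F|=O(r^{-2})$ is asymptotic to an explicit torus-invariant model.
* Mochizuki [M] proved the strongest result I know. A finite-energy instanton of any rank on $T\times\Omega$ is asymptotically described by a wild harmonic bundle. Its spectral curve extends across infinity, and $|F|=O(r^{-1-\rho})$ for some $\rho>0$. Conversely, an instanton with $F\to0$ whose spectral curve extends has finite energy.
* Wehrheim [W1] proved that the energy of a finite-energy instanton on $T\times\mathbb C$ is quantized.

All three use anti-self-duality, through holomorphic geometry or the Chern–Simons functional.

For the second-order equation there are decay theorems on $\mathbb R^4$ [U] and on certain conical and product ends [V]. There are gap theorems on closed manifolds [F] and under a Sobolev inequality [G]. On $T\times\mathbb C$, I know of no earlier general result beyond $F\to0$; see [CLS, §2].

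### New results

**Theorem 1.** *Let $A$ be a $U(n)$ Yang–Mills connection on $T\times\Omega$ with $\int|F|^2<\infty$. There is a flat connection $\Gamma$ on $T$, unique up to gauge, such that for every $\gamma<1/n$*
$$\int_{r>R}|F|^2=O(R^{-2\gamma}),\qquad \inf_g\|g(A_w)-\Gamma\|_{C^0(T)}=O(r^{-\gamma}),\qquad |F|=O(r^{-2\gamma}).$$
*The first two estimates fail in general for every $\gamma>1/n$.*

Let $\ell^*$ be the length of a shortest nonzero vector of $\Lambda^*=\{\xi:\xi(\Lambda)\subset\mathbb Z\}$.

**Theorem 2.** *A connection $A$ on $T\times\Omega$ has finite energy near infinity in each of the following cases.*

*(a) $A$ is Yang–Mills and $|F|=o(1/r)$.*

*(b) $d=2$, $A$ is an $SU(n)$ instanton with $n\ge 2$, and*
$$\limsup_{r\to\infty}\ r|F|<\kappa_n:=\ell^*\sqrt{2n/\lfloor n^2/4\rfloor}.$$

*Both conditions are sharp. There are Yang–Mills connections with $|F|=c/r$ for every $c>0$, and $SU(n)$ instantons with $|F|=\kappa_n/r$.*

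For $SU(2)$ instantons, the hypothesis $|F|=O(r^{-2})$ of [BJ] can therefore be weakened to $\limsup r|F|<2\ell^*$, and the full asymptotic description of [M] then applies. The constant $2\ell^*$ cannot be increased.

**Theorem 3.** *There is $\epsilon_0(T,n)>0$ such that every $U(n)$ Yang–Mills connection on $T\times\mathbb C$ with $\int|F|^2<\epsilon_0$ is flat.*

Other compact structure groups are covered through a faithful unitary representation. For non-self-dual fields I do not prove the endpoint $\gamma=1/n$, an optimal pointwise curvature rate, or a classification of lower-order terms. The sharpness examples are defined on $T\times\Omega$.

### Method

The eigenvalues of the holonomy along closed geodesics of $T$ satisfy an exact system with nonnegative measures as source terms (§3). We combine this system with conservation of the stress tensor on squares of all sizes (§4). Each test field is centred where the sources concentrate, which makes the errors summable over all scales. This gives the main estimate (§5). A blow-down argument then gives the exponent (§7).

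Holonomy eigenvalues are used for instantons in [M] and [CLS]. The symmetrization in Lemma 6 comes from the work of Delort [D] and Schochet [S] on vortex sheets. The convexity and unrolling arguments in §7 are modelled on Almgren's theory of multivalued functions [DS].

## 2. Notation and standard estimates

From now on $A$ is Yang–Mills. In §§2–5, constants depend only on $T$ and $n$.

Write $w=e^{t+i\theta}$, and let $\langle\cdot\rangle$ denote the mean over $T$. Indices $i,j\in\{1,2\}$ refer to $\mathbb C$, and $\alpha$ in the sum below refers to $T$. On $\Omega$ define
$$\mathfrak e=\langle|F|^2\rangle,\quad b=\langle|F_{12}|^2\rangle,\quad v=\langle|F_{A_w}|^2\rangle,\quad m_{ij}=\sum_\alpha\langle(F_{i\alpha},F_{j\alpha})\rangle,\quad \tau=b-v.$$
Thus $\mathfrak e=b+v+\operatorname{tr}m$.

For a density $f$ put $f(U)=\int_Uf$ and $[f](t)=r^2\int f\,d\theta$. Let $E(t)=\int_t^\infty[\mathfrak e]$. For a function $f$, let $\bar f(t)$ be its mean in $\theta$, and put $\tilde f=f-\bar f$.

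**Local estimates.** Apply $\epsilon$-regularity [U, N] on balls of radius $\rho\ge1$ in $\mathbb R^d\times\Omega$. It gives $\epsilon_1>0$ such that
$$\rho^2\mathfrak e(B_\rho(w))\le\epsilon_1\quad\Longrightarrow\quad \sup_{T\times\{w\}}|F|^2\le C\rho^{-2}\mathfrak e(B_\rho(w)).$$
Let $B$ be a disc of radius $\rho\ge1$ with $4B\subset\Omega$. Put $K_B=\sup_{T\times2B}|F|$ and $\eta=\mathfrak e(4B)$. Using the radius $\min(\rho,\sqrt{\epsilon_1/\eta})$, we get
$$K_B^2\le C\eta(\eta+\rho^{-2})\qquad\text{if }\eta\le\epsilon_1.\tag{1}$$
The Weitzenböck formula $\nabla^*\nabla F=F*F$, integrated with a cutoff, gives
$$\int_B\langle|\nabla F|^2\rangle\le C(K_B+\rho^{-2})\eta.\tag{2}$$

**The stress tensor.** The tensor $(\iota_\cdot F,\iota_\cdot F)-\frac12|F|^2g$ is divergence free. Average it over $T$, and let $^\circ$ denote the trace-free part. Then
$$\operatorname{div}\big(m^\circ+\tfrac12\tau\,\mathrm{Id}\big)=0\quad\text{on }\Omega.\tag{3}$$
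Put $P=[m_{rr}-m_{\theta\theta}+\tau]$, with components taken in the unit polar frame. Contracting (3) with $r\partial_r$ gives
$$P'=2[\tau],\qquad |P|\le[\mathfrak e].\tag{4}$$
If the energy is finite, it follows that $P(t)=-2\int_t^\infty[\tau]$.

## 3. The holonomy spectrum

### One direction

Fix a unit vector $X$ and $\ell>0$ with $\ell X\in\Lambda$. For $p\in T\times\Omega$, let $D_p=-i\nabla_X$ act on sections along the loop $p+xX$, $x\in\mathbb R/\ell\mathbb Z$. Use the $L^2$ product for the probability measure on this loop.

The eigenvalues of $D_p$ are the rescaled logarithms of the holonomy eigenvalues. They can be listed as
$$\lambda_j\le\lambda_{j+1},\qquad\lambda_{j+n}=\lambda_j+2\pi/\ell\qquad(j\in\mathbb Z).$$
Choose an orthonormal eigenbasis with $\phi_{j+n}=e^{2\pi ix/\ell}\phi_j$. Then $\phi_1,\dots,\phi_n$ form a pointwise unitary frame. Put $g_j=\lambda_{j+1}-\lambda_j$.

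Shifting the labels by one changes $\lambda_1+\dots+\lambda_n$ by $2\pi/\ell$. A continuous labelling therefore exists exactly when the determinant of the holonomy has no winding. Its winding numbers are at most $C\sup_{T\times\{w\}}|F|$ along $T$, and at most $C[\mathfrak e](t)^{1/2}$ around $\Omega$. They vanish if the energy is finite, or if $|F|=o(1/r)$. In this section we assume a continuous labelling.

The connection $A$ induces a unitary connection on the bundle of $L^2$ spaces. In an orthonormal coordinate frame $e_\alpha$ of $T\times\Omega$,
$$\nabla_\alpha D=G_\alpha:=-iF(e_\alpha,X),\qquad\sum_\alpha\nabla_\alpha G_\alpha=0.\tag{5}$$
The second identity is a component of the Yang–Mills equation.

Put $G_\alpha^{kl}=(G_\alpha\phi_k,\phi_l)$ and $|G^{kl}|^2=\sum_\alpha|G^{kl}_\alpha|^2$. A primed sum omits the pairs with $\lambda_k=\lambda_l$. Define
$$I=\sum_{k=1}^n\sum_{l\in\mathbb Z}|G^{kl}|^2,\qquad J=\sum_{k=1}^n{\sum_{l\in\mathbb Z}}'|G^{kl}|^2,\qquad N_j=2{\sum_{k\le j<l}}'\ \frac{|G^{kl}|^2}{\lambda_l-\lambda_k}.$$
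By Parseval's identity, $I$ is the mean of $|\iota_XF|^2$ along the loop. Likewise $\sum_{k=1}^n\sum_l(\lambda_k-\lambda_l)^2|G^{kl}|^2$ is the mean of $|\nabla_X\iota_XF|^2$. Since $G^{k+n,l+n}=G^{kl}$, the series $N_j$ converges. On $\{g_j>0\}$ it is locally bounded and independent of the eigenbasis.

**Lemma 4.** *The $\lambda_j$ are locally Lipschitz. There are nonnegative Radon measures $\nu_j=\nu_{j+n}$, with density at least $N_j$ almost everywhere, such that*
$$\Delta\lambda_j=\nu_{j-1}-\nu_j,\qquad\sum_{j=1}^ng_j\nu_j=J,\qquad\sum_{j=1}^n|\nabla\lambda_j|^2+J=I.\tag{6}$$

*Proof.* Fix $p$. Each distinct eigenvalue of $D_p$ determines a smooth finite-rank spectral subbundle near $p$, with projection $\Pi$. Extend each $\phi_k$ within its subbundle by radial parallel transport for $\Pi\nabla$.

Along the $\alpha$-th axis through $p$ we have $\partial_\alpha(D\phi_k,\phi_k)=(G_\alpha\phi_k,\phi_k)$. At $p$,
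$$\nabla_\alpha\phi_k={\sum_l}'\frac{G_\alpha^{kl}}{\lambda_k-\lambda_l}\phi_l.$$
Hence (5) gives, at $p$,
$$\Delta(D\phi_k,\phi_k)=2{\sum_l}'\frac{|G^{kl}|^2}{\lambda_k-\lambda_l}=N_{k-1}-N_k.$$

Let $i<j$ and work on the open set $\{g_i>0\}$. There $f=\lambda_{i+1}+\dots+\lambda_j$ is locally the sum of the lowest $j-i$ eigenvalues of a smooth Hermitian matrix. By Ky Fan's minimum principle, $f$ is locally semiconcave, and near $p$
$$f\le\sum_{k=i+1}^j(D\phi_k,\phi_k).$$
Equality holds at $p$. It holds throughout a neighbourhood if $g_j(p)>0$.

By Alexandrov's theorem [EG, Ch. 6], $\Delta f$ is a measure with nonpositive singular part and density at most $N_i-N_j$. On $\{g_j>0\}$ it equals $N_i-N_j$.

Define $\nu_j=N_i-\Delta f$ on $\{g_i>0\}$. These open sets cover $T\times\Omega$, and the last equality shows that the definitions agree on overlaps. This gives the first identity in (6), the periodicity, and the lower bound for $\nu_j$.

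We also have $g_j\nu_j=g_jN_j$. Summing, and using $\sum_{k\le j<l}g_j=\lambda_l-\lambda_k$, gives the second identity.

Finally, take a point where all the $\lambda_j$ are differentiable. The derivatives $\partial_\alpha\lambda_j$ are the eigenvalues of the compressions of $G_\alpha$ to the eigenspaces of $D$. This gives the third identity. ∎

For constants $p_j$ with $p_{j+n}=p_j+2\pi/\ell$, summation by parts in (6) gives
$$\tfrac12\Delta\sum_{j=1}^n(\lambda_j-p_j)^2=I-\sum_{j=1}^n(p_{j+1}-p_j)\nu_j.\tag{7}$$

### Reduction to the plane

Choose finitely many unit lattice directions $X_a$ and numbers $c_a>0$ with $\sum c_aX_a\otimes X_a=\mathrm{Id}$. This is possible because lattice directions are dense, so the convex cone generated by the $X\otimes X$ contains every positive definite form. Define
$$\Phi=(\sqrt{c_a}\,\lambda_j^a)_{a,\,1\le j\le n},\qquad u=\langle\Phi\rangle,\qquad\omega=\Delta u,$$
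$$\mu=\mathfrak e+\sum_{a}\sum_{j=1}^n\langle\nu_j^a\rangle,\qquad q=\langle|\nabla(\Phi-u)|^2\rangle+\sum_ac_a\langle J_a\rangle.$$
For a measure, $\langle\cdot\rangle$ means normalized push-forward to $\Omega$. Clearly $|\omega|\le C\mu$.

By (6),
$$\operatorname{tr}m+2v=\sum c_a\langle I_a\rangle=|\nabla u|^2+q.$$
The last step in the proof of Lemma 4, applied in one direction at a time, gives $m\ge du\otimes du$. Therefore
$$\mathfrak e=|\nabla u|^2+q+\tau,\quad|\nabla u|^2\le\mathfrak e,\quad2v\le q\le2\mathfrak e,\quad0\le m-du\otimes du\le q\,\mathrm{Id}.\tag{8}$$
In particular,
$$P=\int(|u_t|^2-|u_\theta|^2)\,d\theta+[b]+O([q]).\tag{9}$$
The bound $|\nabla\Phi|^2\le\sum c_aI_a$ and the Poincaré inequality on $T$ give
$$|\Phi-u|\le C\sup_{T\times\{w\}}|F|,\qquad\langle|\Phi-u|^2\rangle\le C\mathfrak e.\tag{10}$$

**Lemma 5.** *For every compactly supported Lipschitz function $\chi\ge0$ on $\Omega$,*
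$$\int\chi\,d\mu\le C\int\big(|\nabla\chi|\sqrt{\mathfrak e}+\chi\mathfrak e\big).\tag{11}$$
*In particular, $\mu$ has no atoms. For $B,\rho,\eta$ as in §2,*
$$q(B)\le C\Big(\mu(2B)^{2/3}\big((K_B+\rho^{-2})\eta\big)^{1/3}+K_B\,\mu(2B)+\rho^{-2}\eta\Big).\tag{12}$$
*If $\eta\le\epsilon_1$, then*
$$q(B)\le C\mu(4B)^{2/3}\,\eta^{1/3}(\eta+\rho^{-2})^{1/3}.\tag{13}$$

*Proof.* Take $p_j=2\pi j/(n\ell)$ in (7). The function $h=\frac1n\sum(\lambda_j-p_j)$ is harmonic, and each $\lambda_j-p_j-h$ is bounded. So $\Psi=\frac12\sum(\lambda_j-p_j-h)^2$ satisfies
$$|\nabla\Psi|\le C\sqrt I,\qquad\frac{2\pi}{n\ell}\sum_j\nu_j\le I-\Delta\Psi.$$
Integration against $\chi$ proves (11).

Hölder's inequality gives
$$J\le\Big(\sum_{j=1}^nN_j\Big)^{2/3}\Big(\sum_{k=1}^n\sum_l(\lambda_k-\lambda_l)^2|G^{kl}|^2\Big)^{1/3}.$$
With (2), this bounds $\int_B\langle J_a\rangle$ by the first term of (12).

Next let $\xi$ be a cutoff for $B\subset2B$, and test $\Delta(\Phi-u)$ against $\xi^2(\Phi-u)$. By (10),
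$$\int_B\langle|\nabla(\Phi-u)|^2\rangle\le CK_B\,\mu(2B)+C\rho^{-2}\eta.$$
This proves (12). For (13), use (1), the inequality $\eta\le\mu(4B)$, and the bound $\mu(2B)\le C$ from (11). ∎

### Two bounded kernels

**Lemma 6.** *Let $f$ be a vector-valued $H^1$ function such that $\sigma=\Delta f$ is a finite measure without atoms.*

*(a) If $f$ has compact support in $\mathbb R^2$ and $Y$ is a Lipschitz vector field, then*
$$-\int(df\otimes df)^\circ:\nabla Y=\frac1{4\pi}\iint K_Y\,d\sigma\cdot d\sigma,\qquad K_Y(y,y')=\frac{(Y(y)-Y(y'))\cdot(y-y')}{|y-y'|^2}.$$

*(b) If $f$ is defined on $\mathbb R\times S^1$ and $\bar f=0$, then*
$$\int(|f_t|^2-|f_\theta|^2)=\iint\mathcal G(y-y')\,d\sigma(y)\cdot d\sigma(y'),$$
*where $\mathcal G$ is a fixed bounded function, continuous away from the origin.*

*Proof.* First let $f$ be smooth. For (a), use $\operatorname{div}(df\otimes df)^\circ=\Delta f\cdot\nabla f$, write $f$ as the logarithmic potential of $\sigma$, and symmetrize in $y,y'$.

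For (b), the Fourier multiplier is $(\zeta^2-k^2)/(\zeta^2+k^2)^2$, with $\zeta\in\mathbb R$ and $k\in\mathbb Z\setminus\{0\}$. Its kernel is
$$\mathcal G(t,\theta)=-\frac{|t|}{4\pi}\sum_{k\ne0}e^{-|k||t|+ik\theta}.$$
The sum is the Poisson kernel minus one, so $\mathcal G$ has the stated properties.

In general, mollify. Both kernels are bounded and continuous off the diagonal, and the diagonal is null for $|\sigma|\otimes|\sigma|$. ∎

## 4. A Pohozaev inequality at all scales

In §§4–5 the energy is finite. Fix $L\ge1$, $t_0>\log R_0$, and $0<\mathcal E\le\min(\epsilon_1,10^{-2})$ such that
$$E(t_0)\le\mathcal E,\qquad s_0:=\mathcal E^{-1/2}\le e^{t_0}.\tag{14}$$
Put $\Omega_k=\{t>t_0+kL\}$. Apply (11) with cutoffs piecewise linear in $t$, and apply (1) to discs of radius $r/10$. This gives
$$\mu(\Omega_1)\le\mathcal M:=C\big(\sqrt{\mathcal E/L}+\mathcal E\big),\qquad\sup_{T\times\Omega_1}|F|\le C\mathcal E.\tag{15}$$
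Set $\varepsilon=(L^{-1}+\mathcal E)^{1/3}$. Each of
$$(\mathcal M\mathcal E)^{2/3},\qquad\mathcal M^2,\qquad\mathcal M\sqrt{\mathcal E},\qquad\mathcal E/L$$
is $O(\varepsilon\mathcal E)$.

The letter $s$ ranges over $s_0,2s_0,4s_0,\dots$. Let $Q(z,s)$ be the coordinate square with centre $z$ and side $8s$, and put
$$\psi_{z,s}(y)=(1-|y-z|/s)_+.$$

**Lemma 7.** *For a finite positive measure $\sigma$ on $\mathbb R^2$, define*
$$a(z,s)=\min_{x\in Q(z,s)}\int_{Q(z,s)}\Big(\frac{|y-x|}s\Big)^{1/2}d\sigma(y).$$
*Then*
$$\sum_s\int a(z,s)^{4/3}\,\frac{dz}{s^2}\le C\sigma(\mathbb R^2)^{4/3}.$$

*Proof.* It suffices to treat finitely many scales. Averaging over translations of a nested dyadic grid then reduces the claim to the same bound for $\sum_Qa(Q)^{4/3}$, summed over one grid.

Use $a(Q)\le C\sigma(Q)$, and bound the minimum over $x$ by the $\sigma$-average. For $\sigma(Q)>0$ this gives
$$a(Q)^{4/3}\le C\sigma(Q)^{-2/3}\iint_{Q\times Q}(|x-y|/s)^{1/2}\,d\sigma\,d\sigma.$$
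Let $Q_{xy}$ be the smallest grid square containing $x$ and $y$, when there is one. Summing a geometric series, we get
$$\sum_Qa(Q)^{4/3}\le C\iint\sigma(Q_{xy})^{-2/3}\,d\sigma(y)\,d\sigma(x).$$
For fixed $x$, let $\sigma_0\le\sigma_1\le\cdots$ be the masses of the squares containing $x$, and put $\sigma_{-1}=0$. The inner integral is
$$\sum_k(\sigma_k-\sigma_{k-1})\sigma_k^{-2/3}\le3\sigma(\mathbb R^2)^{1/3}.\qquad∎$$

**Lemma 8.** *For $z\in\Omega_4$ and $s\le|z|/100$,*
$$\int\psi_{z,s}\,\tau\ \ge\ \frac1{8\pi}\Big|\int\psi_{z,s}\,d\omega\Big|^2-\mathcal R(z,s),\tag{16}$$
*where $\mathcal R\ge0$ and, over this range of $(z,s)$,*
$$\sum_s\int\mathcal R(z,s)\,\frac{dz}{s^2}\le C\varepsilon\mathcal E.$$

*Proof.* Write $\psi=\psi_{z,s}$, $Q=Q(z,s)$ and $B=B_s(z)$. Apply Lemma 7 to the restriction of $\mu/\mathcal M+\mathfrak e/\mathcal E$ to $\Omega_1$, which has mass at most 2. Let $x\in Q$ attain the minimum $a=a(z,s)\le C$. Put
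$$\delta(y)=\frac{|y-x|}s,\qquad\alpha=\int_Q\sqrt\delta\,d\mu\le\mathcal Ma,\qquad\alpha'=\int_Q\sqrt\delta\,\mathfrak e\le\mathcal Ea.$$

*The test field.* Let $\zeta=(\psi(x)-\delta)_+$ and $Y(y)=\zeta(y)(y-x)$. Since $\psi$ is $1/s$-Lipschitz,
$$0\le\psi-\zeta\le2\delta1_B,\qquad0\le\psi-\tfrac12\operatorname{div}Y\le3\delta1_B,\qquad|\nabla Y-\zeta\,\mathrm{Id}|\le\delta1_B.$$

Subtract from $u$ its mean on $B_{|z|/2}(z)$. Multiply by a standard cutoff supported in that disc and equal to 1 on $B_{|z|/4}(z)\supset Q$. Call the result $f$. By Poincaré's inequality, $\hat\omega=\Delta f$ is the cutoff times $\omega$, plus a density of mass $O(\sqrt{\mathcal E})$ supported outside $B_{|z|/4}(z)$.

Test (3) with $Y$. Using $\tau\ge-v$, (8) and Lemma 6(a), we obtain
$$\int\psi\tau\ge\frac1{4\pi}\iint K_Y\,d\hat\omega\cdot d\hat\omega-C\int_B\delta q.\tag{17}$$

*Pairs in $Q\times Q$.* Suppose $\zeta(x)>0$. The identity
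$$Y(y)-Y(y')=\zeta(y')(y-y')+(\zeta(y)-\zeta(y'))(y-x)$$
gives $|K_Y-\zeta(y')|\le\delta(y)$. Also $|\zeta(y')-\zeta(y)\zeta(y')/\zeta(x)|\le\delta(y)$. By symmetry,
$$\Big|K_Y(y,y')-\frac{\zeta(y)\zeta(y')}{\zeta(x)}\Big|\le2\min(\delta(y),\delta(y'))\le2\sqrt{\delta(y)\delta(y')}.$$
Since $\zeta(x)\le1$ and $|\int(\psi-\zeta)\,d\omega|\le C\alpha$, it follows that
$$\iint_{Q\times Q}K_Y\,d\omega\cdot d\omega\ge\Big|\int\zeta\,d\omega\Big|^2-C\alpha^2\ge\frac12\Big|\int\psi\,d\omega\Big|^2-C\alpha^2.$$
This also holds if $\zeta(x)=0$, because then $\zeta=0$ and $Y=0$. The error satisfies $\alpha^2\le C\mathcal M^2a^{4/3}$. By Lemma 7, its total over $(z,s)$ is $O(\mathcal M^2)$.

*The remaining pairs.* Such a pair contributes only if one point lies in $B$ and the other lies outside $Q$. In that case $|K_Y|\le s/|y-y'|$. The contribution is at most
$$C\int_B\int_{y'\in\Omega_1,\ |y-y'|\ge s}\frac s{|y-y'|}\,d\mu(y')\,d\mu(y)+C\frac s{|z|}\sqrt{\mathcal E}\,\mu(B).$$
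Integrate against $dz/s^2$ and sum the geometric series in $s$. The total is $O(\mathcal M^2+\mathcal M\sqrt{\mathcal E})$.

*The term $\int_B\delta q$.* Take a Whitney cover of $B$ by discs $B_i$ with centres $y_i\in B$ and radii $\rho_i=\max(1,|y_i-x|/20)$. The discs $4B_i$ lie in $Q$ and have bounded overlap. Put $\mu_i=\mu(4B_i)$ and $\eta_i=\mathfrak e(4B_i)$. By (13),
$$\int_{B_i}\delta q\le C\frac{\rho_i}s(\mu_i\eta_i)^{2/3}+Cs^{-2/3}\mu_i^{2/3}\eta_i^{1/3}.$$
If $\rho_i=1$, the second term absorbs the first. Otherwise $\delta$ is comparable to $\rho_i/s\le1$ on $4B_i$, so the first term is at most
$$C\Big(\int_{4B_i}\sqrt\delta\,d\mu\Big)^{2/3}\Big(\int_{4B_i}\sqrt\delta\,\mathfrak e\Big)^{2/3}.$$
Summing by Hölder's inequality,
$$\int_B\delta q\le C(\alpha\alpha')^{2/3}+Cs^{-2/3}\mu(Q)^{2/3}\mathfrak e(Q)^{1/3}.$$
The first term is at most $C(\mathcal M\mathcal E)^{2/3}a^{4/3}$, so Lemma 7 applies. By Hölder's inequality in $z$, the total of the second term is at most
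$$C\mathcal M^{2/3}\mathcal E^{1/3}\sum_ss^{-2/3}\le C(\mathcal M\mathcal E)^{2/3}.\qquad∎$$

## 5. The main estimate and the energy gap

Put
$$\mathcal L(y,y')=\log_+\frac{|y|/2}{\max(s_0,|y-y'|)}.$$
Let $y\in\Omega_2$. By Jensen's formula, $\frac1{2\pi}\int\mathcal L(y,\cdot)\,d\omega$ is the mean of $u$ on $\partial B_{|y|/2}(y)$ minus its mean on $\partial B_{s_0}(y)$.

The first mean is $\bar u(\log|y|)+O(\sqrt{\mathcal E})$, by the trace and Poincaré inequalities on an annulus. The second is $u(y)+O(s_0\mathcal E)$, by (15). Thus
$$\tilde u(y)=-\frac1{2\pi}\int\mathcal L(y,y')\,d\omega(y')+O(\sqrt{\mathcal E}).\tag{18}$$

Define $\mathfrak z=|\bar u'|^2+[b]+[q]$ and $Z(t)=\int_t^\infty\mathfrak z$.

**Proposition 9.** *Under (14), with $t_1=t_0+5L$,*
$$Z(t_1)+E(2t_1-\log s_0)\le C(L^{-1}+\mathcal E)^{1/3}\,\mathcal E.$$

*Proof.* **Step 1: $q$ and $b$.** Cover $\Omega_2$ by discs of radius $r/10$ whose quadruples have bounded overlap. Then (13) and Hölder's inequality give $q(\Omega_2)\le C(\mathcal M\mathcal E)^{2/3}$.

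By (4), some $t\in[t_0+2L,t_0+3L]$ has $|P(t)|\le\mathcal E/L$. Since $P(t)=-2\int_t^\infty[b-v]$ and $v\le q$, we get
$$(b+q)(\Omega_3)\le C\varepsilon\mathcal E.\tag{19}$$

**Step 2: summing (16).** Choose a smooth function $\xi(t)$ that increases from 0 to 1 on $[t_0+4L,t_1]$, with $|\xi'|+|\xi''|\le C/L$. Put
$$W(t)=\int_{t_0}^t\xi^2,\qquad\chi(t)=\frac{W(t)}{t-\log s_0}.$$
Then $0\le\chi\le1$ and $|\chi'|\le1/L$. Moreover $\chi\ge\frac12$ for $t\ge2t_1-\log s_0$.

Let $W_S$ and $\chi_S$ be the products of $W$ and $\chi$ with a cutoff that decreases linearly from 1 to 0 on $[S,2S]$, for large $S$. Multiply (16) by $\chi_S(z)\,dz/s^2$, integrate, and sum over $s\le|z|/100$. To evaluate the result we use the following facts.

* On the support of $\psi_{z,s}(y)$ we have $\chi_S(z)=\chi_S(y)+O(s/|y|)$.
* $\int\psi_{z,s}(y)\,dz/s^2=\pi/3$.
* $\int\psi_{z,s}(y)\psi_{z,s}(y')\,dz/s^2$ equals $\pi/6+O(|y-y'|/s)$, and vanishes if $|y-y'|\ge2s$.

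Counting dyadic scales now gives
$$\sum_s\int\chi_S(z)\psi_{z,s}(y)\frac{dz}{s^2}=\frac\pi{3\log2}W_S(y)+O(1),$$
$$\sum_s\int\chi_S(z)\psi_{z,s}(y)\psi_{z,s}(y')\frac{dz}{s^2}=\frac\pi{6\log2}\chi_S(y)\mathcal L(y,y')+O(1).$$
The errors are supported in $\Omega_3$ and $\Omega_3\times\Omega_3$ respectively. Lemma 8, together with (15), (18) and (19), yields
$$\int W_S[\tau]\,dt\ge-\frac18\int\chi_S\,\tilde u\cdot d\omega-C\varepsilon\mathcal E.$$

Integration by parts and Wirtinger's inequality give
$$-\int\chi_S\,\tilde u\cdot d\omega=\int\chi_S|\nabla\tilde u|^2+\iint\chi_S'\,\tilde u\cdot\tilde u_t\,dt\,d\theta=\int\chi_S|\nabla\tilde u|^2+O(\mathcal E/L).$$
By (4), $\int W_S[\tau]\,dt=-\frac12\int W_S'P\,dt$. As $S\to\infty$, $W_S'\to\xi^2$ boundedly, and $P$ is integrable. Therefore
$$\frac18\int\chi|\nabla\tilde u|^2+\frac12\int\xi^2P\,dt\le C\varepsilon\mathcal E.\tag{20}$$

**Step 3: the term in $P$.** On the cylinder, $f=\xi\tilde u$ satisfies
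$$\Delta f=\xi(\omega-\bar\omega)+2\xi'\tilde u_t+\xi''\tilde u,$$
where $\bar\omega$ is the rotational average of $\omega$. This measure has mass $O(\mathcal M)$. Lemma 6(b) gives
$$\iint\xi^2(|\tilde u_t|^2-|\tilde u_\theta|^2)\,dt\,d\theta=O(\mathcal M^2+\mathcal E/L).$$
By (9) and (19),
$$\int\xi^2P\,dt=2\pi\int\xi^2|\bar u'|^2\,dt+O(\varepsilon\mathcal E).$$
So (20) bounds both $\int\xi^2|\bar u'|^2$ and $\int\chi|\nabla\tilde u|^2$ by $C\varepsilon\mathcal E$. Together with (19) and (8), this proves the proposition. ∎

**Proof of Theorem 3.** Suppose $\mathcal E=\mathfrak e(\mathbb C)$ is positive and small. Take $t_0=\log s_0$. If $L$ is large and $\mathcal E$ is small enough, Proposition 9 shows that the disc of radius $e^{10L}s_0$ about the origin contains at least two thirds of the energy. The origin is arbitrary, so two disjoint such discs give a contradiction. ∎

## 6. Convergence and a positive decay exponent

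Let $A$ be as in Theorem 1. For large $t_0$, condition (14) holds with $\mathcal E=E(t_0)+e^{-2t_0}$. Taking $L=t_0/10$ gives
$$E(3t_0)\le o(1)\big(E(t_0)+e^{-2t_0}\big).$$
By iteration, $E(t)=O(t^{-k})$ for every $k$.

Hence $\bar u'$ is integrable, and $\bar u$ has a limit. Subtract this limit from $u$ and from $\Phi$. Use (10), (15) and (18), with $t_0=t-3$ and $L=1$, and note that $\mathcal L\le t$. We obtain
$$|\Phi|\le Ct\big(E(t-3)+e^{-2t}\big)^{1/2}+C\sum_{i\ge0}E(t+i)^{1/2}.\tag{21}$$
In each direction $X_a$, the eigenvalues therefore converge uniformly to constants $\lambda_j^\infty$. Let $g_j^\infty$ be the limiting gaps.

For large $t$ we have $g_j^\infty\le2g_j$, so (6) gives
$$0\le\sum_jg_j^\infty\nu_j\le2J.\tag{22}$$
Put $H(t)=\int\langle|\Phi|^2\rangle\,d\theta$. Apply (7) with $p_j=\lambda_j^\infty$, and use (22) and (10). For large $t$,
$$\Big|\tfrac12H''-[|\nabla u|^2]\Big|\le[q],\qquad0\le H-\int|u|^2d\theta\le Ce^{-2t}[\mathfrak e].\tag{23}$$
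In particular, $H$ and $H'$ decay faster than every power of $t$.

**Lemma 10.** *There is $\beta>0$ with $E(t)=O(e^{-\beta t})$.*

*Proof.* Let $\varphi=(1+\beta t/k)^k$, where $k\ge2$ and $0<\beta<1$. Then
$$\varphi''\le\beta^2\varphi,\qquad\varphi'^2\le2\varphi\varphi'',\qquad\varphi'(t+c)\le e^{\beta c}\varphi'(t)\quad(c\ge0).$$
All integrals below are over $[t_*,\infty)$, with $t_*$ large. They are finite by the decay already proved. Constants $C_*$ may depend on $A$, $t_*$, $L$ and $\beta$, but not on $k$.

Integration by parts gives $\int\varphi''|\bar u|^2\le2\int\varphi'|\bar u||\bar u'|$. Hence $\int\varphi''|\bar u|^2\le8\int\varphi|\bar u'|^2$. By (8) and (23),
$$[\mathfrak e]\le\tfrac12H''+2[q]+[b],\qquad H\le2\pi|\bar u|^2+C[\mathfrak e].$$
Multiply the first inequality by $\varphi$ and integrate by parts twice. For small $\beta$ this gives
$$\int\varphi[\mathfrak e]\le C_*+16\pi\int\varphi\,\mathfrak z\le C_*+16\pi\int\varphi'Z.$$
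By Proposition 9, we can fix $L$ and then $t_*$ so that
$$Z(t)\le\frac1{64\pi}\big(E(t-5L)+e^{-2(t-5L)}\big)\qquad(t\ge t_*).$$
Decrease $\beta$ so that $e^{5\beta L}\le2$. Then
$$\int\varphi[\mathfrak e]\le C_*+\tfrac12\int\varphi'E\le C_*+\tfrac12\int\varphi[\mathfrak e].$$
Letting $k\to\infty$ gives $\int e^{\beta t}[\mathfrak e]<\infty$. ∎

## 7. The exponent $1/n$

Let $\gamma^*=\sup\{\gamma:E(t)=O(e^{-2\gamma t})\}$. This is positive by Lemma 10. Suppose, for a contradiction, that $\gamma^*<1/n$. We pass to subsequences without comment.

### Step 1: rescaling

Fix $0<\gamma_0<\gamma^*<\gamma_1<1/n$, and put
$$h_k(t)=\gamma_0t+(\gamma_1-\gamma_0)k(1-e^{-t/k}).$$
For $t\ge0$ we have $h_k'\in[\gamma_0,\gamma_1]$, $|h_k''|\le1/k$, and $h_k(t)\uparrow\gamma_1t$.

The function $e^{2h_k}E$ tends to zero at infinity. Let $t_k$ maximize it on $[t_*,\infty)$, and put $E_k=E(t_k)$. The maxima tend to infinity, so $t_k\to\infty$ and $e^{-2t_k}/E_k\to0$. We may assume $h_k'(t_k)\to\gamma\in[\gamma_0,\gamma_1]$. Maximality gives
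$$\frac{E(t_k+t)}{E_k}\le e^{-2\gamma_0t}\quad(t\ge0),\qquad\limsup_k\frac{E(t_k+t)}{E_k}\le e^{-2\gamma t}\quad(t\in\mathbb R).\tag{24}$$

Regard all densities as measures on the cylinder, and translate by $t_k$. Divide $u$ and $\mu$ by $\sqrt{E_k}$, and divide $\mathfrak e$, $b$ and $q$ by $E_k$. Denote the results by a superscript $k$.

We have $|\bar u(t)|\le C\sum_{i\ge0}E(t+i)^{1/2}$. So (24) gives $u^k\rightharpoonup U$ in $H^1_{\rm loc}(\mathbb R\times S^1)$, with
$$\mathsf H(t):=\int|U|^2d\theta\le C_*e^{-2\gamma t}\qquad(t\in\mathbb R).\tag{25}$$

By (11), the $\mu^k$ converge weakly to a measure $\mu^\infty$. It satisfies $\int\chi\,d\mu^\infty\le C_{\mathcal C}\|\nabla\chi\|_{L^2}$ for $\chi\ge0$ supported in a compact set $\mathcal C$. Points have zero capacity in dimension two, so $\mu^\infty$ has no atoms.

Cover a compact set $\mathcal C$ by discs $B_i$ whose radius before rescaling is $\rho e^{t_k}$, with $\rho$ small and with bounded overlap of the $4B_i$. Then (13) and Hölder's inequality give
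$$q^k(\mathcal C)\le C_{\mathcal C}\Big(\max_i\mu^k(4B_i)+\rho^{-2}e^{-2t_k}/E_k\Big)^{1/3}.$$
Let $k\to\infty$ and then $\rho\to0$. Together with the tail bound in (24), this shows that
$$q^k(\{t>c\})\to0\qquad\text{for every }c\in\mathbb R.\tag{26}$$

### Step 2: the limit is homogeneous

Let $\mathsf r$, $\mathsf a$ and $\mathsf b$ be the weak limits, as measures in $t$, of $\int|u^k_t|^2d\theta$, $\int|u^k_\theta|^2d\theta$ and $b^k$. Their sum is nonzero, by $\mathfrak e^k(\{t>0\})=1$, (8), (24) and (26).

By (23), $\frac12\mathsf H''=\mathsf r+\mathsf a$. By (4), $P(t)\le\int_t^\infty[q]$, so (9) and (26) give $\mathsf a\ge\mathsf r+\mathsf b$. Lower semicontinuity gives $\mathsf r\ge\int|U_t|^2d\theta$. Hence
$$(e^{2\gamma t}\mathsf H)''\ge e^{2\gamma t}\Big(4\int|U_t+\gamma U|^2d\theta+2\mathsf b\Big)\ge0.$$
By (25), the convex function $e^{2\gamma t}\mathsf H$ is bounded on $\mathbb R$. It is therefore constant, and every inequality just used is an equality:
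$$U=e^{-\gamma t}V(\theta),\qquad\mathsf b=0,\qquad\mathsf a=\mathsf r=\int|U_t|^2d\theta.$$
Here $V\in H^1(S^1)$ is nonzero, and $u^k_t\to U_t$ strongly in $L^2_{\rm loc}$.

Now apply Lemma 6(b) to $f_k=\xi\tilde u^k$, where $\xi\in C_c^\infty(\mathbb R)$. The measure $|\Delta f_k|$ is dominated by a multiple of $\mu^k+\bar\mu^k$ plus a function bounded in $L^2$. Its weak limit thus has no atoms. Since $\mathcal G$ is bounded and continuous away from the origin, the double integral in Lemma 6(b) passes to the limit.

Combined with the strong convergence of $u_t^k$, this gives $\mathsf a=\int|U_\theta|^2d\theta$. Therefore
$$\int|V'|^2=\gamma^2\int|V|^2.\tag{27}$$

### Step 3: unrolling the branches

In each direction $X_a$, shift the labels so that $g_0^\infty>0$. Let $V_1,\dots,V_n$ be the corresponding components of $V$.

By (22), the rescaled measure $E_k^{-1/2}\langle\nu_j\rangle$ tends to zero whenever $g_j^\infty>0$. Passing to the limit in (6) gives
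$$V_j''+\gamma^2V_j=\sigma_{j-1}-\sigma_j,\qquad\sigma_0=\sigma_n=0,$$
with nonnegative measures $\sigma_j$ on $S^1$. If $g_j^\infty>0$, then $\sigma_j=0$. If $g_j^\infty=0$, then $V_j\le V_{j+1}$.

Multiply by $V_j$, integrate, and sum over $j$ and over all directions. By (27),
$$\sum_{a}\sum_{j=1}^{n-1}\int(V_{j+1}-V_j)\,d\sigma_j=0.$$
Every term is nonnegative. So whenever $\sigma_j\ne0$, the continuous functions $V_j$ and $V_{j+1}$ agree at some point.

Cut $\{1,\dots,n\}$ into blocks after each $j$ with $\sigma_j=0$. Summing the equations in a block and integrating shows that $\sum\int V_j=0$ on that block, since $\gamma>0$.

Within a block, consecutive graphs meet. Start with one turn along the first graph. At a meeting point, insert a full turn along the next graph, and continue inductively. A block of size $N\le n$ then becomes a single $H^1$ function of mean zero on a circle of length $2\pi N$.

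Wirtinger's inequality, summed over blocks and directions, gives
$$\int|V'|^2\ge n^{-2}\int|V|^2.$$
This contradicts (27), because $\gamma<1/n$ and $V\ne0$. Hence $\gamma^*\ge1/n$.

### Completion of the estimates in Theorem 1

Fix $0<\gamma<1/n$. We have proved the energy estimate. By (1), $|F|=O(r^{-2\gamma})$. By (21), applied with a slightly larger exponent, $|\Phi|=O(r^{-\gamma})$.

Fix $p>d$. By Uhlenbeck compactness and the local slice theorem [W2], every sequence $A_{w_k}$ with $w_k\to\infty$ has a subsequence converging in $W^{1,p}$, modulo gauge, to a flat connection. The set of limits is connected, since each region $\{r>R\}$ is connected.

The set of limits is also finite. Indeed, a flat unitary connection on $T$ is a sum of flat line bundles, and its holonomy spectra in the spanning directions $X_a$ are prescribed by the $\lambda_j^\infty$. So there is exactly one limit $\Gamma$.

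For large $r$, use the slice to write $A_w=\Gamma+a$, with $d_\Gamma^*a=0$ and $\|a\|_\infty\to0$. Let $a_0$ be the harmonic part of $a$. It is parallel, because $T$ and $\Gamma$ are flat. Elliptic estimates give
$$\|a-a_0\|_\infty\le C_\Gamma\big(\|F_{A_w}\|_\infty+\|a\|_\infty^2\big).$$

The operator $-ia_0(X)$ commutes with $-i\nabla^\Gamma_X$. When $a_0$ is small, their sum therefore has an eigenvalue at distance $\|a_0(X)\|_{\rm op}$ from $\{\lambda_j^\infty\}$. The remainder $a-a_0$ moves eigenvalues by at most $\|a-a_0\|_\infty$. Since the $X_a$ span,
$$\|a\|_\infty\le C_\Gamma\Big(\sup_{T\times\{w\}}|\Phi|+\|F_{A_w}\|_\infty+\|a\|_\infty^2\Big).$$
Absorbing the last term gives $\|a\|_\infty=O(r^{-\gamma})$. ∎

## 8. Pointwise thresholds

In this section constants may depend on $A$.

**Lemma 11.** *Suppose that $|F|=O(1/r)$, that the eigenvalues have continuous labellings, and that $P\to0$ and $\sup_\theta|\tilde u|\to0$ as $t\to\infty$. Then the energy near infinity is finite.*

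*Proof.* On discs $B$ of radius $r/10$ we have $K_B=O(1/r)$ and $\eta=O(1)$. Also $\mu(2B)=O(1)$ by (11). So (12) gives $q(B)=O(r^{-1/3})$, and hence $\int_t^\infty[q]=O(e^{-t/3})$. Since $P'\ge-[q]$ and $P\to0$, we get $P\le Ce^{-t/3}$.

Let $\chi(t)$ equal 1 on $[t_1,t_2]$, with transitions of unit length. Integration by parts and (11) give
$$\int\chi|\nabla\tilde u|^2\le C+C\sup_{t\ge t_1-1}|\tilde u|\int\chi\,d\mu\le C+o(1)\int\chi\mathfrak e,$$
where $o(1)\to0$ as $t_1\to\infty$, uniformly in $t_2$. By (8) and (9),
$$[\mathfrak e]\le P+2\int|\tilde u_\theta|^2d\theta+C[q].$$
Thus $\int\chi\mathfrak e\le C+o(1)\int\chi\mathfrak e$. Fix $t_1$ large and let $t_2\to\infty$. ∎

**Proof of Theorem 2(a).** Continuous labellings exist by §3. We have $|P|\le[\mathfrak e]\to0$ and $|\tilde u|\le Cr\sup_{|w|=r}|F|\to0$. Apply Lemma 11. ∎

**Proof of Theorem 2(b).** The stress tensor of an instanton vanishes, so $P=0$. Since $F\to0$, the eigenvalues can be labelled continuously over the universal cover of $\Omega$. It suffices to show that the oscillation of $u$ along one full turn of $\{|w|=r\}$ tends to zero. The labellings then close up, and Lemma 11 applies.

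Identify $\mathbb R^2$ and its dual with $\mathbb C$, and put $\hat T=\mathbb C/2\pi\Lambda^*$. We recall the spectral map of [BJ, M]. For a flat connection $\bigoplus(d+i\xi_j)$ on $T$, the operator $\mathcal D=-i(\nabla_x+i\nabla_y)$ is normal, with spectrum $\bigcup(\xi_j+2\pi\Lambda^*)$.

By Uhlenbeck compactness, $A_w$ is $o(1)$-close in $C^0$, modulo gauge, to such a connection. For large $r$, the spectrum of $\mathcal D_w$, counted with algebraic multiplicity, therefore defines a point $\Sigma(w)\in\operatorname{Sym}^n\hat T$. The map $\Sigma$ is holomorphic, because anti-self-duality gives $[\nabla_{\bar w},\mathcal D]=0$. Up to $o(1)$, the holonomy spectra are the images of $\Sigma(w)$ under the maps $\xi\mapsto\xi(X_a)$.

Choose $\kappa$ with $\limsup r|F|<\kappa<\kappa_n$, and let $r_k\to\infty$. Shift the labels so that $u(r_k)$ stays bounded. By (8), a subsequence of $u(r_kw)$ converges locally uniformly on the universal cover of $\mathbb C^*$. Its limit satisfies $|\nabla u_\infty|\le\kappa/|w|$.

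The holonomy spectra determine a point of $\operatorname{Sym}^n\hat T$ up to finitely many choices. So, on a small disc, the maps $\Sigma(r_kw)$ eventually take values near a finite set. By Montel's theorem, a subsequence converges to a holomorphic map $\mathbb C^*\to\operatorname{Sym}^n\hat T$. Away from a discrete set this limit has holomorphic local branches $\xi_j$, and almost everywhere
$$2\sum_j|\xi_j'|^2=|\nabla u_\infty|^2\le\kappa^2/|w|^2.$$

The symmetric polynomials in the $w\xi_j'$ are bounded and holomorphic, so they are constant. Thus $\xi_j=z_j\log w+\text{const}$ for constants $z_j$. Since the determinant is trivial, $\sum z_j=0$.

Suppose a nonzero value $z$ occurs exactly $N$ times among the $z_j$. The sum of the corresponding branches is single-valued in $\hat T$, so $iNz\in\Lambda^*$. Hence $N|z|^2\ge(\ell^*)^2/N$.

If some $z_j$ is nonzero, then at least two distinct nonzero values occur. This would give
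$$\kappa^2\ge2(\ell^*)^2\min_{N_1+N_2\le n}\Big(\frac1{N_1}+\frac1{N_2}\Big)=\kappa_n^2,$$
a contradiction. So every limit $u_\infty$ is constant, and the oscillation tends to zero. ∎

## 9. Sharpness

Let $\xi$ be a map from the $N$-fold cyclic cover of $\Omega$ to $\hat T=(\mathbb R^d)^*/2\pi\Lambda^*$. The local connections $d+i\xi(w)$ define a line bundle with connection over the product of $T$ with that cover. Its direct image on $T\times\Omega$ has rank $N$, and
$$|F|^2=\sum_{\text{branches}}|\nabla\xi|^2.$$
It is Yang–Mills if $\xi$ is harmonic. It is an instanton if $d=2$ and $\xi$ is holomorphic.

1. Take $N=n$ and $\xi=w^{-1/n}$, with values in a fixed 2-plane; this example is in [M]. The energy outside radius $R$ is a positive multiple of $R^{-2/n}$. The holonomy spectra differ from their limits by an amount comparable to $r^{-1/n}$. So the exponent in Theorem 1 is optimal.

2. Take $N=1$ and $\xi=\xi_0\log r$ with $\xi_0\neq 0$. Then $|F|=|\xi_0|/r$, the energy is infinite, and there is no flat limit. So Theorem 2(a) is sharp.

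3. Let $d=2$, and let $\xi_0\in\Lambda^*$ have length $\ell^*$. Put $N_1=\lfloor n/2\rfloor$ and $N_2=\lceil n/2\rceil$. Take the direct sum of the examples
$$\xi=-\frac{i\xi_0}{N_1}\log w\quad(N=N_1),\qquad\xi=\frac{i\xi_0}{N_2}\log w\quad(N=N_2).$$
Its determinant is flat, so tensoring with a flat line bundle makes it an $SU(n)$ instanton. It has $|F|=\kappa_n/r$ and infinite energy. So Theorem 2(b) is sharp.

This completes the proofs of Theorems 1 and 2.

## References

[BJ] O. Biquard and M. Jardim, *Asymptotic behaviour and the moduli space of doubly-periodic instantons*, J. Eur. Math. Soc. 3 (2001), 335–375.

[CLS] S. Cherkis, A. Larraín-Hubach and M. Stern, *Instantons on multi-Taub-NUT spaces I: Asymptotic form and index theorem*, arXiv:1608.00018.

[D] J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991), 553–586.

[DS] C. De Lellis and E. Spadaro, *Q-valued functions revisited*, Mem. Amer. Math. Soc. 211 (2011).

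[EG] L. C. Evans and R. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[F] P. Feehan, *Energy gap for Yang–Mills connections, II: Arbitrary closed Riemannian manifolds*, arXiv:1502.00668.

[G] C. Gerhardt, *An energy gap for Yang–Mills connections*, arXiv:0908.0767.

[M] T. Mochizuki, *Asymptotic behaviour and the Nahm transform of doubly periodic instantons with square integrable curvature*, Geom. Topol. 18 (2014), 2823–2949.

[N] H. Nakajima, *Compactness of the moduli space of Yang–Mills connections in higher dimensions*, J. Math. Soc. Japan 40 (1988), 383–392.

[S] S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. Partial Differential Equations 20 (1995), 1077–1104.

[U] K. Uhlenbeck, *Removable singularities in Yang–Mills fields*, Comm. Math. Phys. 83 (1982), 11–29.

[V] M. Vieira, *Decay estimates for Yang–Mills connections and Yang–Mills–Higgs pairs in higher dimensions*, arXiv:2609.16655.

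[W1] K. Wehrheim, *Energy identity for anti-self-dual instantons on $\mathbb C\times\Sigma$*, arXiv:math/0503341.

[W2] K. Wehrheim, *Uhlenbeck Compactness*, European Mathematical Society, 2004.
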